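\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,array}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nb}{\overline{N_0}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Ht}{\widetilde{H}_0}
\newcommand{\Bt}{\widetilde{B}_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splitting criteria for Hecke algebras of normalizers}
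\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over an algebraically closed field of characteristic $0$, the Hecke algebra of the normalizer of a full reflection subgroup of a complex reflection group is a semidirect product for all values of the parameters. For parabolic subgroups, we determine exactly which primes must be inverted for this to hold \'etale locally, and exactly when it holds over every ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W<\GL(V)$ be a finite complex reflection group and $W_0$ a reflection subgroup. We assume that $W_0$ is \emph{full}: if it contains a reflection, it contains all the reflections of $W$ with the same hyperplane. Parabolic subgroups are full. Write $N_0=N_W(W_0)$ and $\Nb=N_0/W_0$. Marin \cite{Marin} attached to these data an extension
\begin{equation}\label{ses}
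1\to B_0\to \Bt\to \Nb\to 1
\end{equation}
of the braid group $B_0$ of $W_0$. Given a commutative ring $K$ and $N_0$-invariant parameters in $K^\times$, he also defined a quotient $\Ht$ of $K\Bt$. This algebra is graded by $\Nb$, and its identity component is the Hecke algebra $H_0$ of $W_0$. We say that $\Ht$ \emph{splits} if there is a graded isomorphism $\Ht\simeq\Nb\ltimes H_0$ which is the identity on $H_0$.

Gobet, Henderson and Marin \cite{GHM} proved that \eqref{ses} splits when $W$ is real, and gave split and non-split examples in the complex case. Gobet and Marin \cite{GM} then proved that $\Ht$ splits when $W_0$ is parabolic, the parameters are generic, and $K$ is a large enough field of characteristic $0$. For other parameters they found sufficient conditions, by correcting lifts of elements of $\Nb$ with roots of suitable elements of $H_0$. These conditions cover the general series and part of the exceptional types, and the groups $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$ were left open.

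Our first result removes the genericity assumption. It also applies to non-parabolic subgroups, even those which have no complement in their normalizer.

\begin{theorem}\label{thm:A}
Let $W_0$ be a full reflection subgroup of $W$. If $K$ is an algebraically closed field of characteristic $0$, or more generally a strictly henselian local ring in which $|\Nb|$ is invertible, then $\Ht$ splits for all parameters. If $K$ is an algebraically closed field of any characteristic, then $\Ht$ splits whenever $H_0$ is semisimple.
\end{theorem}

For parabolic subgroups we find the optimal condition on the characteristic. Let $X_0\subset V$ be the complement of the reflecting hyperplanes of $W_0$. The group $\Nb$ acts on $Y_0=X_0/W_0$. We call a prime $p$ \emph{good} for $(W,W_0)$ if a Sylow $p$-subgroup of $\Nb$ has a fixed point on $Y_0$, and \emph{bad} otherwise.

\begin{theorem}\label{thm:B}
Let $W_0$ be a parabolic subgroup of $W$ and $p$ a prime.
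\begin{enumerate}
\item If $p$ is good, then $\Ht$ splits for all parameters over every strictly henselian local ring of residue characteristic $p$.
\item If $p$ is bad, let $K$ be any ring without $\Z$-torsion in which $p$ is not invertible. Then $\Ht$ does not split when all the parameters are equal to $1$.
\end{enumerate}
\end{theorem}

We also characterize the pairs for which no condition at all is needed.

\begin{theorem}\label{thm:C}
Let $W_0$ be a parabolic subgroup of $W$. The following are equivalent.
\begin{enumerate}
\item The group $\Nb$ has a fixed point on $Y_0$.
\item The sequence \eqref{ses} splits.
\item The algebra $\Ht$ splits for every commutative ring $K$ and all parameters.
\item The algebra $\Ht$ splits over $\C[q^{\pm1}]$ for the parameters $(1,-q,\dots,-q)$.
\end{enumerate}
\end{theorem}

These conditions are strictly stronger than the absence of bad primes, as the pair $(G(6,1,3),\Sn_3)$ shows. Both criteria are made explicit in Theorem~\ref{thm:series} for the general series and in Table~\ref{tab} for the exceptional groups. For example, \eqref{ses} splits for every parabolic subgroup of $G_{24}$. The only bad prime that can occur is $3$ for $G_{27}$, $G_{33}$ and $G_{34}$, and $2$ for $G_{29}$, while both $2$ and $3$ occur for $G_{31}$. The criteria also correct some statements of \cite{GM} on reducible maximal parabolic subgroups (Remark~\ref{rem:correction}).

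Section~\ref{sec:general} reduces the problem to the irreducible factors of $W_0$, and Section~\ref{sec:arbitrary} proves Theorem~\ref{thm:A}. Section~\ref{sec:obstr} constructs obstructions to splitting, and deduces Theorems~\ref{thm:B} and~\ref{thm:C} from a description of the factors which is established in Sections~\ref{sec:series} and~\ref{sec:exc}. We use the classification of reflection groups and published tables, but no new computer calculation. We do not determine which individual parameters give a split algebra over a field of bad characteristic (see Remark~\ref{rem:field}).

\section{General results}\label{sec:general}

We write $\zeta_m=\exp(2\pi\ii/m)$ and $\mu_m=\langle\zeta_m\rangle$.

\subsection{Equivariant fundamental groups}\label{sec:setting}

Let $W_0<\GL(V)$ be any finite reflection group, $\cA_0$ its arrangement, and $m_L$ the order of the pointwise stabilizer of $L\in\cA_0$. Fix $y\in Y_0$, so that $B_0=\pi_1(Y_0,y)$. The algebra $H_0$ is the quotient of $KB_0$ by the relations $\prod_{j=0}^{m_L-1}(\sigma-u_{L,j})=0$, where $\sigma$ is a braided reflection around $L$ and the $u_{L,j}\in K^\times$ depend only on the $W_0$-orbit of $L$ (see \cite{BMR}). It is a free $K$-module of rank $|W_0|$; see \cite[Theorem 2.1]{GM} for the references.

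The group $\cN(W_0)=N_{\GL(V)}(W_0)/W_0$ acts on $Y_0$. Let $\Gamma$ be a group with a morphism to $\cN(W_0)$, not necessarily injective, and assume that the parameters are $\Gamma$-invariant. Let $B_0(\Gamma)$ be the set of pairs $(g,\gamma)$, where $g\in\Gamma$ and $\gamma$ is a homotopy class of paths from $y$ to $gy$. With the product $(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma')$, it is an extension of $\Gamma$ by $B_0$. Conjugation in $B_0(\Gamma)$ permutes the braided reflections and preserves the Hecke relations. The quotient of $KB_0(\Gamma)$ by these relations is therefore a graded algebra
$$H_0(\Gamma)=\bigoplus_{g\in\Gamma}b_gH_0,$$
where $b_g$ is any lift of $g$. Up to isomorphism it does not depend on $y$.

In the situation of the introduction, we have $\Bt=B_0(\Nb)$ and $\Ht=H_0(\Nb)$. Indeed, let $X$ be the hyperplane complement of $W$. By definition, $\Bt$ is the quotient of $\pi_1(X/N_0)$ by the kernel of $\pi_1(X)\to\pi_1(X_0)$. Since $\Nb$ acts freely on $X/W_0$, the group $\pi_1(X/N_0)$ consists of pairs $(g,\gamma)$ with $\gamma$ a path in $X/W_0$. The inclusion $X/W_0\subset Y_0$ maps it onto $B_0(\Nb)$, with that same kernel.

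A \emph{splitting} of $H_0(\Gamma)$ is a morphism $\psi:\Gamma\to H_0(\Gamma)^\times$ such that $\psi(g)\in b_gH_0$ for all $g$. It is the same thing as a graded isomorphism with a semidirect product which is the identity on $H_0$ (compare \cite[Lemma 2.3]{GM}). Splittings are preserved by base change. They also pull back along any morphism $\Gamma'\to\Gamma$, because $B_0(\Gamma')=B_0(\Gamma)\times_\Gamma\Gamma'$.

\begin{lemma}\label{lem:fixed}
If $\Gamma$ has a fixed point on $Y_0$, then $B_0(\Gamma)\to\Gamma$ has a section, and $H_0(\Gamma)$ splits. This is the case if $\Gamma$ is the image of a finite group $N$ containing $W_0$ and preserving a real form of $V$.
\end{lemma}

\begin{proof}
Take the fixed point as base point, and use constant paths. In the real case, let $U$ be the stabilizer in $N$ of a chamber of $W_0$. Then $N=W_0U$, and $U$ fixes a point of the chamber by convexity.
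\end{proof}

\subsection{Reduction to irreducible factors}

Assume that $\Gamma$ is finite. Write $V=V^{W_0}\oplus\bigoplus_{i\geq1}V_i$ and $W_0=\prod_{i\geq 1}W_i$, with $W_i<\GL(V_i)$ irreducible. The objects attached to $W_i$ carry the index $i$. We have $Y_0=V^{W_0}\times\prod Y_i$ and $H_0=\bigotimes H_i$. The group $\Gamma$ permutes the $V_i$. Let $\Gamma_i$ be the stabilizer of $V_i$, and $\Gb_i$ its image in $\cN(W_i)$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item If every $H_i(\Gb_i)$ splits, then $H_0(\Gamma)$ splits.
\item If $u_{L,0}=1$ for all $L$ and $H_0(\Gamma)$ splits, then every $H_i(\Gamma_i)$ splits.
\item The group $\Gamma$ has a fixed point on $Y_0$ if and only if every $\Gb_i$ has one on $Y_i$. The same equivalence holds for their Sylow $p$-subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
The contractible factor $V^{W_0}$ can be dropped. Let $O$ be an orbit of indices, fix $i\in O$, and choose $g_j\in\Gamma$ with $g_jV_i=V_j$ for $j\in O$. These elements identify $\prod_{j\in O}Y_j$ with $Y_i^O$, compatibly with the parameters. The group $\Gamma$ then acts on $Y_i^O$ through a morphism to $\Gb_i\wr\Sn_O$.

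(1) Choose a diagonal base point in $Y_i^O$. The group attached to $\Gb_i\wr\Sn_O$ is $B_i(\Gb_i)\wr\Sn_O$, and the algebra is $H_i(\Gb_i)^{\otimes O}\rtimes\Sn_O$. A splitting $\psi_i$ of $H_i(\Gb_i)$ gives the splitting $((h_j)_j,s)\mapsto(\bigotimes_j\psi_i(h_j))s$ of this algebra. Take the tensor product over all orbits and pull back to $\Gamma$.

(2) The projection $Y_0\to Y_i$ induces a morphism $B_0(\Gamma_i)\to B_i(\Gamma_i)$, which sends the braided reflections of the other factors to $1$. As $u_{L,0}=1$, it induces a graded morphism $H_0(\Gamma_i)\to H_i(\Gamma_i)$.

(3) A fixed point of $\Gamma$ projects to a fixed point of $\Gamma_i$. Conversely, if $\Gamma_i$ fixes $y_i$, then $\Gamma$ fixes $(g_jy_i)_{j\in O}$. For the last assertion, note that a Sylow $p$-subgroup has a fixed point if and only if all $p$-subgroups do, and apply the first assertion to the $p$-subgroups of $\Gamma$.
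\end{proof}

From now on, $W_1$ denotes an irreducible reflection group.

\subsection{Groups of scalars}

For $t\in\Q$, let $\beta^t$ be the class of the path $s\mapsto e^{2\pi\ii st}y$, $0\leq s\leq 1$, in $Y_1$. Thus $\beta=\beta^1$ is the full twist, and $z_{B_1}=\beta^{1/|Z(W_1)|}$ is the canonical central element of $B_1$. If $g$ acts as the scalar $e^{2\pi\ii t}$, then $(g,\beta^t)$ commutes with every loop $\gamma$, by the homotopy $(s,s')\mapsto e^{2\pi\ii st}\gamma(s')$.

The scalar $\zeta_m$ has a fixed point on $Y_1$ exactly when $m$ is a regular number for $W_1$. This happens if and only if $m$ divides as many degrees as codegrees \cite[Chapter 11]{LT}. For $\Sn_k$, the regular numbers are the divisors of $k$ and those of $k-1$.

The next lemma is a form of the correction procedure of \cite{GM}.

\begin{lemma}\label{lem:scalar}
Let $\Gamma=\langle g\rangle$ have order $a$, with $g$ acting on $Y_1$ as $\zeta_m$.
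\begin{enumerate}
\item The algebra $H_1(\Gamma)$ splits if and only if the loop $\beta^{a/m}$ is an $a$-th power in $H_1$.
\item This holds if $K$ is strictly henselian of residue characteristic $p$ and the Sylow $p$-subgroup of $\Gamma$ has a fixed point on $Y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $b=(g,\beta^{1/m})$ is central and $b^a=\beta^{a/m}$. A splitting amounts to an element $x\in H_1^\times$ with $(bx^{-1})^a=1$, which gives (1).

For (2), write $a=p^ka'$ with $p\nmid a'$, and take for $y$ a fixed point of $g^{a'}$. Then $\rho=\beta^{a'/m}$ is a loop and $\beta^{a/m}=\rho^{p^k}$. The subalgebra $K[\rho^{\pm1}]$ of $H_1$ is commutative and finite over $K$, so it is a product of strictly henselian local rings. As $a'$ is invertible, it contains some $x$ with $x^{a'}=\rho$. Then $x^a=\beta^{a/m}$.
\end{proof}

\section{Arbitrary parameters}\label{sec:arbitrary}

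\subsection{Extending simple modules}

Let $A(W_1)$ be the quotient of $\cN(W_1)$ by the image of the scalars. We use the following result of Brou\'e, Malle and Michel \cite[3.13]{BMM}, in the form recalled in \cite[Section 3]{MM}. The group $A(W_1)$ is cyclic, except in three cases:
\begin{equation}\label{eq:normalizers}
\begin{array}{c|ccc}
W_1 & G(4,2,2) & G(2,2,4) & G(3,3,3)\\ \hline
N_{\GL(V_1)}(W_1) & \C^\times G_8 & \C^\times G_{28} & \C^\times G_{26}\\
A(W_1) & \Sn_3 & \Sn_3 & \mathfrak{A}_4
\end{array}
\end{equation}
In the last case, $W_1$ contains the nine reflections of order $2$ of $G_{26}$. So $G_{26}/W_1$ is a central extension of $\mathfrak A_4$ by $\Z/2$ which is generated by elements of order $3$, and is therefore isomorphic to $\mathrm{SL}_2(\mathbb F_3)$.

\begin{lemma}\label{lem:extend}
Let $K$ be an algebraically closed field and $\Gamma<\cN(W_1)$ a finite group. Every simple $H_1$-module $S$ extends to $H_1(\Gamma_S)$, where $\Gamma_S$ is the stabilizer of its isomorphism class.
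\end{lemma}

\begin{proof}
Let $Z\simeq\Q/\Z$ be the image in $\cN(W_1)$ of the group of all roots of unity, and let $G=Z\Gamma_S$. The elements of $Z$ have lifts which centralize $B_1$, so $G$ preserves the parameters and the class of $S$. By Schur's lemma, the obstruction to extending $S$ to $B_1(G)$ lies in $H^2(G,K^\times)$. Since $K^\times$ is divisible, this group is $\mathrm{Hom}(H_2(G,\Z),K^\times)$. We show that $H_2(G,\Z)=0$.

The group $A=G/Z$ embeds in $A(W_1)$. Ganea's exact sequence \cite{Ganea} for the central subgroup $Z$ reads
$$G^{ab}\otimes Z\to H_2(G,\Z)\to H_2(A,\Z)\to Z\to G^{ab}.$$
Its first term vanishes, because $G^{ab}$ is torsion and $Z$ is divisible. If $A$ is cyclic or $\Sn_3$, then $H_2(A,\Z)=0$ and we are done. Otherwise $W_1=G(3,3,3)$, the group $A$ is $(\Z/2)^2$ or $\mathfrak A_4$, and $H_2(A,\Z)=\Z/2$. Then $G$ contains the quaternion subgroup of $G_{26}/W_1$, so that $Z\cap[G,G]\neq1$. Hence $H_2(A,\Z)\to Z$ is injective, and again $H_2(G,\Z)=0$.
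\end{proof}

\subsection{Lifting splittings}

\begin{lemma}\label{lem:lift}
Assume that $|\Gamma|$ is invertible in $K$. Let $I$ be a nilpotent ideal of $H_1$ which is stable under $B_1(\Gamma)$. Then every splitting of $H_1(\Gamma)/IH_1(\Gamma)$ lifts to $H_1(\Gamma)$.
\end{lemma}

\begin{proof}
By induction we can assume $I^2=0$. The homogeneous lifts of the elements $\psi(g)$ form an extension of $\Gamma$ by $1+I\simeq I$, and $H^2(\Gamma,I)=0$.
\end{proof}

\begin{proposition}\label{prop:irr}
Let $\Gamma<\cN(W_1)$ be finite. The algebra $H_1(\Gamma)$ splits if $K$ is strictly henselian and $|\Gamma|\in K^\times$. It also splits if $K$ is an algebraically closed field and $H_1$ is semisimple.
\end{proposition}

\begin{proof}
Assume first that $K$ is an algebraically closed field, and let $J$ be the radical of $H_1$. In each $\Gamma$-orbit of simple $H_1$-modules choose a representative, extend it by Lemma~\ref{lem:extend}, and induce it to $H_1(\Gamma)$. Let $M$ be the sum of these induced modules. As an $H_1$-module, $M$ is the direct sum of all the simple modules $S$, each occurring once. Its action identifies $H_1/J$ with $\prod_S\mathrm{End}_K(S)$. It therefore identifies $b_gH_1/b_gJ$ with the space of all linear maps $M\to M$ sending each summand $S$ into the summand ${}^gS$.

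Choose an ordered basis in every $S$, and let $\psi(g)$ send the basis of each $S$ to that of ${}^gS$. This is a splitting modulo $J$. It is a splitting of $H_1(\Gamma)$ if $J=0$, and it lifts to one by Lemma~\ref{lem:lift} if $|\Gamma|$ is invertible.

Now let $K$ be strictly henselian, with $|\Gamma|\in K^\times$. The modules $b_gH_1$ are free of finite rank. Hence the equations $\psi(1)=1$ and $\psi(g)\psi(h)=\psi(gh)$ define an affine $K$-scheme of finite presentation, whose $K'$-points are the splittings of $H_1(\Gamma)\otimes K'$. It is formally smooth by Lemma~\ref{lem:lift}, hence smooth. Its special fibre is non-empty by the first part, so it has a point over the separably closed residue field. This point lifts to $K$ by \cite[18.5.17]{EGA}.
\end{proof}

Theorem~\ref{thm:A} now follows from Lemma~\ref{lem:reduction}(1). Indeed $|\Gb_i|$ divides $|\Nb|$, and the tensor factors $H_i$ are semisimple when $H_0$ is.

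\section{Obstructions}\label{sec:obstr}

In the first three subsections, $\Gamma$ is a finite group with a morphism to $\cN(W_1)$. We consider two choices of coefficients.
\begin{itemize}
\item[(U)] The ring $K$ has no $\Z$-torsion, and $u_{L,j}=1$ for all $L$ and $j$.
\item[(Q)] We have $K=\C[q^{\pm1}]$, $u_{L,0}=1$, and $u_{L,j}=-q$ for $j\geq1$.
\end{itemize}

\subsection{Discriminants}

For a $W_1$-orbit $\cC\subset\cA_1$, let $\delta_\cC=\prod_{L\in\cC}\alpha_L^{m_L}$, where $\alpha_L$ is a linear form with kernel $L$. This polynomial is $W_1$-invariant, and defines a map $Y_1\to\C^\times$.

\begin{lemma}\label{lem:disc}
Assume that $H_1(\Gamma)$ splits, and that some $g\in\Gamma$ multiplies $\delta_\cC$ by a root of unity of order $\ell$. Then $\ell\in K^\times$ in case {\rm(U)}, and $\ell=1$ in case {\rm(Q)}.
\end{lemma}

\begin{proof}
We can assume $\Gamma=\langle g\rangle$. Integrating the invariant form $(2\pi\ii)^{-1}d\delta_\cC/\delta_\cC$ along paths gives a morphism $\nu:B_1(\Gamma)\to\frac1\ell\Z$. It sends the braided reflections around hyperplanes of $\cC$ to $1$, and the other ones to $0$. Moreover $\nu(b_g)=a/\ell$ with $a$ prime to $\ell$. Write $\psi(g)=b_gh$ with $h\in H_1^\times$; this element has finite order.

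In case (U), the map $b\mapsto1+\nu(b)\epsilon$ defines a morphism $H_1(\Gamma)\to(K\otimes\Q)[\epsilon]/(\epsilon^2)$, which sends $H_1$ into $K[\epsilon]$. The image of $\psi(g)$ is $\lambda(1+(a/\ell+t)\epsilon)$, with $\lambda\in K^\times$ and $t\in K$. Since it has finite order, $a/\ell=-t\in K$, and so $1/\ell\in K$.

In case (Q), let $v^\ell=-q$. The map $b\mapsto v^{\ell\nu(b)}$ defines a morphism $H_1(\Gamma)\to\C[v^{\pm1}]$, which sends $H_1$ into $\C[q^{\pm1}]$. The image of $\psi(g)$ is $\lambda v^{a+n\ell}$, with $\lambda\in\C^\times$ and $n\in\Z$. Hence $a+n\ell=0$ and $\ell=1$.
\end{proof}

\subsection{Roots of the full twist}

Here we are in case (Q), and the reflections of $W_1$ have order $2$. The Hecke relation is $(\sigma-1)(\sigma+q)=0$. Assume that $H_1(\Gamma)$ splits, and that some element of $\Gamma$, of order $a$, acts as $\zeta_m$. By Lemma~\ref{lem:scalar}, there is $x\in H_1$ such that $x^{am}=\beta^a$.

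Let $R$ be a representation of $H_1$ on a free $\C[q^{\pm1}]$-module of finite rank, such that $R(\beta)$ is a scalar $\lambda q^f$ with $\lambda\in\C^\times$. For $\kappa\in\C$, evaluate the matrix $e^{-2\pi\ii\kappa f/m}R(x)$ at $q=e^{2\pi\ii\kappa}$. Its $am$-th power is $\lambda^a$. Its trace thus takes finitely many values, and is constant by continuity. So there is $F_R\in\C$ such that
\begin{equation}\label{eq:trace}
\tr R(x)\big|_{q=e^{2\pi\ii\kappa}}=F_R\,e^{2\pi\ii\kappa f/m}\qquad(\kappa\in\C).
\end{equation}
Replacing $\kappa$ by $\kappa+1$ shows that $F_R=0$ unless $m\mid f$. If $R$ has rank one, then $F_R\neq0$.

To a square matrix $C$ we attach the operators $T_i:e_j\mapsto e_j-C_{ij}e_i$. Take $C$ tridiagonal, indexed by $1,\dots,n-1$, with $C_{ii}=1+q$, $C_{i,i+1}=q$ and $C_{i+1,i}=1$. Then $\sigma_i\mapsto T_i$ is the reduced Burau representation $R_n$ of the braid group on $n$ strands, and $\det C=1+q+\dots+q^{n-1}$.

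The next statement is a Hecke algebra analogue of the classical description of the orders of periodic braids (see \cite{Eilenberg}).

\begin{proposition}\label{prop:typeA}
Under these assumptions, if $W_1=\Sn_k$, then $m$ divides $k$ or $k-1$.
\end{proposition}

\begin{proof}
Let $\chi_\lambda$, for $\lambda\vdash k$, be the character of the Specht module of $H_1$, labelled by its specialization at $q=1$. The full twist acts on this module by $q^{f(\lambda)}$, where $f(\lambda)=\binom k2-c(\lambda)$ and $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$ (see \cite[9.2.2]{GP}). The sign representation shows that $m\mid k(k-1)$. Suppose that $m$ divides neither $k$ nor $k-1$, and let $n$ be the remainder of $k$ modulo $m$. Then $2\leq n<m$ and $n\leq k$.

The exterior power $\Lambda^iR_n$ is a representation of the Hecke algebra of $\Sn_n$, with character $\chi_{(n-i,1^i)}$. Let $\theta=\sum_{i=0}^{n-1}(-1)^i\chi_{(n-i,1^i)}$. For every braid $b$ we have $\theta(b)=\det(1-R_n(b))$. When $q^n=1$ and $q\neq1$, the matrix $C$ is singular, so $R_n$ has a non-zero fixed vector and $\theta$ vanishes identically.

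Let $\Theta$ be the virtual character of $H_1$ induced from $\theta\otimes\chi_{(k-n)}$ on the parabolic subalgebra of type $\Sn_n\times\Sn_{k-n}$. As $H_1$ is free over this subalgebra, $\Theta$ vanishes at the same values of $q$. Its decomposition can be computed at $q=1$, where it corresponds to the symmetric function $p_nh_{k-n}$. By the Murnaghan--Nakayama rule,
$$\Theta=\chi_{(k)}+\sum_\lambda\pm\chi_\lambda,$$
where $\lambda\neq(k)$ runs over the partitions obtained from $(k-n)$ by adding a border strip of size $n$.

The contents of a border strip are consecutive integers. The smallest one is $k-n$ for the partition $(k)$. For $\lambda\neq(k)$ it is $-s$, where $s+1$ is the number of rows of $\lambda$, and $1\leq s\leq n$. Hence $f((k))=0$ and $f(\lambda)=n(k-n+s)$. We now apply \eqref{eq:trace} with $\kappa=j/n$, where $n\nmid j$. Since $m\mid k-n$, the equality $\Theta(x)=0$ becomes
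$$a_0+a_1\zeta_m^j+\dots+a_n\zeta_m^{nj}=0,$$
where the $a_s$ do not depend on $j$, and $a_0=F_{(k)}\neq0$.

If $n\nmid m$, every class modulo $m$ contains such an integer $j$. A non-zero polynomial of degree at most $n$ then has $m>n$ roots, which is absurd. If $n\mid m$, it has at least $(m/n)(n-1)$ roots. As $m/n\geq2$, this forces $n=2$ and $m=4$. But then $k\equiv2\pmod 4$, which contradicts $m\mid k(k-1)$.
\end{proof}

\begin{proposition}\label{prop:334}
Under the same assumptions, if $W_1=G(3,3,4)$, then $m\neq6$.
\end{proposition}

\begin{proof}
The braid group of $G(3,1,4)$ is the Artin group of type $B_4$, with generators $\sigma_0,\dots,\sigma_3$ and full twist $(\sigma_0\sigma_1\sigma_2\sigma_3)^{12}$, by \cite{BMR}. By Section~\ref{sec:setting}, $B_1$ is a subgroup of its quotient by $\sigma_0^3=1$. In this quotient the two full twists coincide, and the braided reflections of $W_1$ are conjugate to $\sigma_1$. Letting $\sigma_0$ act trivially, we can view $R_4$ as a representation of $H_1$, on which $\beta$ acts by $q^{12}$.

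Let $\omega$ be a primitive cube root of unity. Extend the tridiagonal matrix $C$ of $R_4$ by an index $0$, with $C_{00}=1-\omega$, $C_{01}=q-\omega$ and $C_{10}=1$. Then $T_0^3=1$. On the plane $\langle e_0,e_1\rangle$ the product $T_0T_1$ has trace $0$, and for generic $q$ this plane has a complement fixed by $T_0$ and $T_1$. Hence $(T_0T_1)^2=(T_1T_0)^2$, and we obtain a representation $R_\omega$ of $H_1$ of rank $4$.

The determinant $1-\omega q^3$ of the extended matrix is non-zero, and so are its entries next to the diagonal. The $T_i$ therefore generate an absolutely irreducible group over $\C(q)$, and $R_\omega(\beta)$ is a scalar. Its determinant is $q^{36}$, so this scalar is a constant multiple of $q^9$.

Suppose that $m=6$. Then $\tr R_\omega(x)=0$, since $6\nmid9$. At $q=\omega$, the subspace $\langle e_1,e_2,e_3\rangle$ is stable and affords $R_4$, while $B_1$ acts trivially on the quotient. By \eqref{eq:trace} we get $F_{R_4}\omega^2+F_{\mathbf 1}=0$. This holds for both values of $\omega$, so $F_{\mathbf 1}=0$, a contradiction.
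\end{proof}

\subsection{The group $G(4,2,2)$}

The group $G_8$ is generated by two reflections of order $4$, and its braid group is the braid group $\langle\sigma_1,\sigma_2\rangle$ on three strands. The squares of its reflections of order $4$ generate $W_1=G(4,2,2)$, which has the same hyperplanes. Hence $G_8/W_1\simeq\Sn_3$ acts freely on $Y_1$, and $B_1(\Sn_3)=\langle\sigma_1,\sigma_2\rangle$. The subgroup $B_1$ is the pure braid group, and its braided reflections are the conjugates of $\sigma_1^2$.

The elements of order $3$ of $\Sn_3$ permute the three orbits of hyperplanes cyclically, and Lemma~\ref{lem:disc} does not detect them. We use instead the degree two part of Drinfeld's hexagon equation \cite{Drinfeld}; see \cite{GGO} for related results on torsion in quotients of braid groups.

\begin{proposition}\label{prop:422}
Let $W_1=G(4,2,2)$, and assume that the image of $\Gamma$ is $G_8/W_1$. In case {\rm(U)}, if $H_1(\Gamma)$ splits, then $3\in K^\times$.
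\end{proposition}

\begin{proof}
Let $\Lambda$ be the $K$-algebra with basis $1,a_1,a_2,a_3,w$ and products
$$a_i^2=0,\qquad a_ia_{i+1}=-a_{i+1}a_i=w,\qquad a_iw=wa_i=w^2=0,$$
the indices being taken modulo $3$. The group $\Sn_3$ acts on $\Lambda$ by permuting the $a_i$, and on $w$ by the sign. In $(\Lambda\otimes\Q)\rtimes\Sn_3$, with $s_1=(1\,2)$ and $s_2=(2\,3)$, set
$$x_1=s_1(1+a_3),\qquad x_2=s_2(1+a_1+\tfrac23w).$$
Writing $\Sigma=a_1+a_2+a_3$, we have
\begin{align*}
x_1x_2x_1&=s_1s_2s_1(1+a_1)(1+a_2-\tfrac23w)(1+a_3)=s_1s_2s_1(1+\Sigma+\tfrac13w),\\
x_2x_1x_2&=s_2s_1s_2(1+a_3+\tfrac23w)(1+a_2)(1+a_1+\tfrac23w)=s_2s_1s_2(1+\Sigma+\tfrac13w).
\end{align*}
Moreover $x_1^2=1+2a_3$, $x_2^2=1+2a_1$ and $(x_1x_2x_1)^2=1+2\Sigma$. In particular $(x_1^2-1)^2=0$, so $\sigma_i\mapsto x_i$ defines a morphism on $H_1(\Sn_3)$. It sends $H_1$ into $\Lambda$, because $\sigma_1^2$, $\sigma_2^2$ and $(\sigma_1\sigma_2\sigma_1)^2$ generate $B_1$.

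A splitting of $H_1(\Gamma)$ provides an element of finite order in $\sigma_1\sigma_2H_1^\times\subset H_1(\Sn_3)$. Let $c=s_1s_2$. Since $x_1x_2=c(1+a_1+a_2-\frac13w)$, the image of this element has the form $\lambda c(1+v+tw)$, where $\lambda\in K^\times$, $v=\sum v_ia_i$ with $v_i\in K$, and $t\in-\frac13+K$. Put $v'=c^{-1}(v)$ and $v''=c^{-2}(v)$. The cube of the image is $\lambda^3$ times the unipotent element
$$(1+v''+tw)(1+v'+tw)(1+v+tw).$$
This unipotent element has finite order, so it equals $1$. In degree one we get $v+v'+v''=0$, that is, $v_1+v_2+v_3=0$. Then $v''(v'+v)=0$, and in degree two we get $3tw=-v'v$. Now
$$v'v=\pm\big((v_1+v_2+v_3)^2-3(v_1v_2+v_2v_3+v_3v_1)\big)w\in3Kw.$$
Thus $t\in K$, and $\frac13\in K$.
\end{proof}

\subsection{Proof of the criteria}

Let now $W_0$ be a parabolic subgroup of $W$, and $\Gamma=\Nb$. The following statement is proved in Sections~\ref{sec:series} and~\ref{sec:exc}. It is enough to consider an irreducible $W$, since $W_0$ and $N_0$ decompose along the factors of $W$.

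\begin{proposition}\label{prop:list}
Each pair $(W_i,\Gb_i)$ belongs to one of the following families.
\begin{itemize}
\item[(F)] The group $\Gb_i$ has a fixed point on $Y_i$.
\item[(S)] The group $\Gb_i$ is the image of $\mu_m$. Either $W_i$ has rank one, or it has type $A$, or $(W_i,m)$ is one of $(B_2,6)$, $(I_2(5),6)$, $(D_5,6)$, $(B_3,4)$, $(G(3,3,4),6)$.
\item[(D)] We have $W_i=G(de,e,n)$ with $d>1$, and $\Gb_i\subset G(de,1,n)/W_i$.
\item[(T)] We have $W_i=G(4,2,2)$ and $\Gb_i=G_8/W_i$.
\end{itemize}
\end{proposition}

Let us say that an element is \emph{detected} if it multiplies some $\delta_\cC$ by a scalar different from $1$. A detected element has no fixed point.

In family (D), the group $G(de,1,n)/W_i$ acts on $\delta_\cC=(z_1\cdots z_n)^d$ by a faithful character, so every non-trivial element is detected. In family (T), the involutions are detected, since $\diag(\ii,1)$ multiplies $(z_1z_2)^2$ by $-1$. In both families $\Gb_i$ acts freely on $Y_i$.

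In family (S), a generator of a Sylow subgroup of $\mu_m$ either has a fixed point or is detected. We check this case by case.
\begin{itemize}
\item In rank one, $\delta_\cC$ identifies $Y_i$ with $\C^\times$. So any scalar either acts trivially or is detected.
\item For $\Sn_k$, the degree of $\delta_\cC$ is $k(k-1)$. A prime power dividing it divides $k$ or $k-1$, hence is regular.
\item For $B_2$, $I_2(5)$ and $D_5$, the scalar $-1$ has a fixed point by Lemma~\ref{lem:fixed}. The scalar $\zeta_3$ is detected, by a $\delta_\cC$ of degree $4$, $10$ and $40$ respectively.
\item For $B_3$, the scalar $\ii$ is detected by $(z_1z_2z_3)^2$.
\item For $G(3,3,4)$, the numbers $4$ and $9$ are regular, so $-1$ and $\zeta_3$ both have fixed points.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Lemma~\ref{lem:reduction}, a Sylow $p$-subgroup of each $\Gb_i$ has a fixed point, and it suffices to split each $H_i(\Gb_i)$. We use Lemma~\ref{lem:fixed} in family (F), and Lemma~\ref{lem:scalar}(2) in family (S). In families (D) and (T) the action is free, so $p\nmid|\Gb_i|$ and Proposition~\ref{prop:irr} applies.

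(2) Suppose that $\Ht$ splits in case (U). By Lemma~\ref{lem:reduction}, there is an $i$ such that $H_i(\Gamma_i)$ splits and the Sylow $p$-subgroups of $\Gb_i$ have no fixed point. In family (T) with $p=3$, Proposition~\ref{prop:422} gives $p\in K^\times$. In all other cases $\Gb_i$ contains a detected element of $p$-power order, and Lemma~\ref{lem:disc} gives $p\in K^\times$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemma~\ref{lem:fixed} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Assume (4). By Lemma~\ref{lem:reduction}, every $H_i(\Gamma_i)$ splits, and we must show that every $\Gb_i$ has a fixed point. By Lemma~\ref{lem:disc}, no element of $\Gb_i$ is detected. By the discussion above, $\Gb_i$ then has a fixed point, except possibly in family (S) for type $A$ and for $(G(3,3,4),6)$. In type $A$, the number $m$ is regular by Proposition~\ref{prop:typeA}. The last pair is excluded by Proposition~\ref{prop:334}.
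\end{proof}

\begin{corollary}
Let $W_0$ be parabolic and $K$ a ring without $\Z$-torsion. The following are equivalent.
\begin{enumerate}
\item For all parameters in $K^\times$, the algebra $\Ht$ splits over some faithfully flat \'etale $K$-algebra.
\item All the bad primes are invertible in $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (2), there is a splitting over the strict henselization of $K$ at each prime ideal, by Theorems~\ref{thm:A} and~\ref{thm:B}. It is defined over an \'etale neighbourhood, and finitely many of these cover $\mathrm{Spec}\,K$. Conversely, a faithfully flat $K$-algebra has no $\Z$-torsion, and a prime which is invertible in it is invertible in $K$. So Theorem~\ref{thm:B}(2) applies.
\end{proof}

\begin{remark}\label{rem:field}
The assumption on torsion in Theorem~\ref{thm:B}(2) cannot be dropped. For $W=G(4,1,2)$ and $W_0=\Sn_2$, we have $\Nb=\mu_4$ and the prime $2$ is bad. By Lemma~\ref{lem:scalar}, $\Ht$ splits if and only if $\beta=\sigma^2$ is a fourth power in $H_0$. Over an algebraically closed field of characteristic $2$ this is always true, since either $H_0$ is semisimple or $\sigma^2$ is a scalar.
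\end{remark}

\section{Groups of type $G(de,e,n)$}\label{sec:series}

Let $W=G(r,e,n)$ with $r=de$. We assume $r\geq3$, as the real case is covered by Lemma~\ref{lem:fixed}. By \cite[Section 3]{MT}, up to conjugation in $G(r,1,n)$, a parabolic subgroup has the form
$$W_0=G(r,e,n_0)\times\Sn_{k_1}\times\dots\times\Sn_{k_t},\qquad n_0+k_1+\dots+k_t=n,$$
where $k_j\geq1$, and where we can require $n_0\neq1$ if $d=1$. Let $g=\gcd(e,k_1,\dots,k_t)$, and let $g_j$ be the gcd of $e$ and of the $k_i$ for $i\neq j$. For $1\leq j\leq t$, we set
$$\ell_j=\begin{cases}r&\text{if }n_0>0,\\ rg/g_j&\text{if }n_0=0,\end{cases}
\qquad\text{and}\qquad
\ell_0=\begin{cases}e/g&\text{if }d>1\text{ and }n_0>0,\\ 1&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{thm:series}
Proposition~\ref{prop:list} holds for $W$. The bad primes for $(W,W_0)$ are the prime divisors of
$$\ell_0\prod_{j=1}^t\frac{\ell_j}{\gcd(\ell_j,k_j(k_j-1))}.$$
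The conditions of Theorem~\ref{thm:C} hold if and only if $\ell_0=1$ and, for each $j\geq1$, the integer $\ell_j$ divides $k_j$ or $k_j-1$.
\end{theorem}

\begin{proof}
The group $N_0$ is the stabilizer of $V^{W_0}$. Modulo $W_0$, each of its elements is the product of a permutation of the blocks of equal size and of a diagonal matrix. This matrix is a scalar $\lambda_j\in\mu_r$ on the $j$-th block. If $\eta\in\mu_r$ is the product of its first $n_0$ entries, the only constraint is
$$\eta\,\lambda_1^{k_1}\cdots\lambda_t^{k_t}\in\mu_d.$$

If $k_j\geq2$, the stabilizer of the factor $\Sn_{k_j}$ acts on the corresponding space $Y_j$ through the scalar $\lambda_j$. When $n_0>0$, all the elements of $\mu_r$ occur. When $n_0=0$, the value $\lambda_j=\zeta_r^a$ occurs if and only if $g_j\mid ak_j$, that is, if and only if $g_j/g$ divides $a$. In both cases we are in family (S), with $m=\ell_j$.

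Assume $n_0>0$. The group $\Nb$ acts on the factor $G(r,e,n_0)$ through the class of $\eta$ in $G(r,1,n_0)/G(r,e,n_0)\simeq\mu_r/\mu_d$. These classes form a subgroup of order $e/g$. If $d>1$, we are in family (D). If $d=1$, the vector $(0,1,2,\dots,n_0-1)$ lies on no hyperplane of $G(r,r,n_0)$ and is fixed by $\diag(\zeta_r,1,\dots,1)$, so we are in family (F).

The two criteria now follow from Lemma~\ref{lem:reduction}(3), from the regular numbers of $\Sn_k$, and from the freeness of the action in family (D).
\end{proof}

\section{Exceptional types}\label{sec:exc}

Let $W$ be exceptional and $W_0$ a proper parabolic subgroup. If $W$ is real, all the factors are in family (F) by Lemma~\ref{lem:fixed}. If $W$ has rank $2$, they have rank one and are in family (S). Nine groups remain. The irreducible factors of their proper parabolic subgroups are listed in Table~\ref{tab}, following \cite[Appendix C]{OT}; see also \cite{MT}. We write $C_3$ for the cyclic group of order $3$, $F$ for the field of definition of $W$, and $\mu(F)$ for its group of roots of unity. The rest of this section justifies the distribution of the factors in the last two columns.

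\begin{table}[ht]
\small
$$\begin{array}{|c|c|c|l|l|}
\hline
W&F&|\mu(F)|&\text{With a fixed point}&\text{Without one [bad primes]}\\
\hline\hline
G_{24}&\Q(\sqrt{-7})&2&A_1,\ A_2,\ B_2&\\ \hline
G_{25}&\Q(\zeta_3)&6&G_4&C_3\ [2]\\ \hline
G_{26}&\Q(\zeta_3)&6&G_4,\ G(3,1,2)&A_1\ [3];\ C_3\ [2]\\ \hline
G_{27}&\Q(\zeta_3,\sqrt5)&6&&A_1,B_2,I_2(5)\ [3];\ A_2\ [\text{none}]\\ \hline
G_{29}&\Q(\ii)&4&A_3,\ B_2,\ G(4,4,3)&A_1,A_2,B_3\ [2]\\ \hline
G_{31}&\Q(\ii)&4&A_3&A_1,A_2,G(4,2,3)\ [2];\\
&&&&G(4,2,2)\ [2,3]\\ \hline
G_{32}&\Q(\zeta_3)&6&G_4,\ G_{25}&C_3\ [2]\\ \hline
G_{33}&\Q(\zeta_3)&6&D_4,\ G(3,3,3)&A_1,A_4\ [3];\\
&&&&A_2,A_3,G(3,3,4)\ [\text{none}]\\ \hline
G_{34}&\Q(\zeta_3)&6&A_5,\ D_4,\ G(3,3,3),&A_1,A_4,D_5\ [3];\\
&&&G(3,3,5),\ G_{33}&A_2,A_3,G(3,3,4)\ [\text{none}]\\ \hline
\end{array}$$
\caption{Irreducible factors of proper parabolic subgroups. For $G_{25}$ and $G_{33}$, the last column applies when $\Gb_i$ is the image of $\mu_6$; otherwise the factor has a fixed point.}
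\label{tab}
\end{table}

Let $N_i<\GL(V_i)$ be the finite group induced by the stabilizer of $V_i$ in $N_0$, so that $\Gb_i=N_i/W_i$. As $V_i$ is defined over $F$, the elements of $N_i$ have their traces in $F$. Suppose that $N_i\subset\C^\times G$, where $G$ is a finite group which contains $W_i$ and has its traces in $F$. Then
\begin{equation}\label{eq:field}
N_i\subset\mu(F)\,G.
\end{equation}
Indeed, let $\lambda g\in N_i$ with $g\in G$. Since $W_i$ spans $\mathrm{End}(V_i)$, there is $w\in W_i$ with $\tr(gw)\neq0$. Hence $\lambda\in F$, and $\lambda$ is a root of unity.

\subsection{Factors acted on by scalars}

By \cite[Section 3]{MM}, the group $A(W_i)$ is trivial for all the factors in the table except $B_2$, $D_4$, $G(3,3,3)$ and $G(4,2,2)$. When it is trivial, \eqref{eq:field} shows that $\Gb_i$ is the image of some $\mu_m$ with $Z(W)\subset\mu_m\subset\mu(F)$. We have $Z(W)=\mu(F)$, except for $G_{25}$ and $G_{33}$. For these two groups, the additional possibilities are $m=3$ and $m=2$ respectively, and these numbers are regular for all the factors concerned.

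The groups $G_4$, $G(3,1,2)$, $G_{25}$, $G_{33}$, $G(3,3,5)$ and $G(4,4,3)$ have the regular numbers $6$, $6$, $12$, $18$, $12$ and $8$ respectively. These are multiples of $m$, so these factors are in family (F). The factor $G(4,2,3)$ is in family (D), because $\mu_4\subset G(4,1,3)$, and there $\Gb_i$ has order $2$. The remaining factors are in family (S), and their entries follow from the discussion after Proposition~\ref{prop:list}. For $G(3,3,4)$, the number $6$ is not regular, as it divides one degree and two codegrees.

\subsection{$W_i=B_2$}

For $W=G_{29}$, write $W_i=G(4,4,2)$. Its normalizer is $\C^\times G(4,1,2)$, so $N_i\subset G(4,1,2)$ by \eqref{eq:field}. This group fixes the class of $(0,1)$ in $Y_i$.

For $W=G_{24}$ or $G_{27}$, write the normalizer as $\C^\times I_2(8)$. If $N_i\not\subset\C^\times W_i$, then $N_i$ contains an element of trace $\lambda\sqrt2$, with $\lambda$ a root of unity. This is impossible, since $2$ is unramified in $F$. Hence $\Gb_i$ is the image of $\mu(F)$. We are in family (F) for $G_{24}$, and in family (S) for $G_{27}$.

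\subsection{$W_i=D_4$ or $G(3,3,3)$}

Here $F=\Q(\zeta_3)$. By \eqref{eq:normalizers} and \eqref{eq:field}, the group $N_i$ is contained in $\mu_6G_{28}$ or in $G_{26}$ respectively. Exactly one degree of $W_i$ is divisible by $6$, so the fixed locus of $\mu_6$ in $V_i/W_i$ is a line. It contains the class $y\in Y_i$ of $(1,\zeta_3,\zeta_3^2,0)$ for $D_4$, and of $(1,-1,0)$ for $G(3,3,3)$. The group $\cN(W_i)$ acts on this line by a character, so the stabilizer of $y$ is a normal subgroup.

For $D_4$, this stabilizer contains $\mu_6$ and the class of $\diag(1,1,1,-1)$, which is a transposition of $G_{28}/W_i\simeq\Sn_3$. For $G(3,3,3)$, it contains the class of the reflection $\diag(1,1,\zeta_3)$ of $G_{26}$, whose conjugates generate $G_{26}/W_i$. In both cases $\Gb_i$ fixes $y$.

\subsection{$W_i=G(4,2,2)$}

Here $W=G_{31}$, which has order $46080$ and contains $G(4,2,4)$. By \cite[Appendix C]{OT}, $W_0=W_i$ is one of $30$ conjugate subgroups, and we can assume that it acts on the first two coordinates. We have $\Gb_i\subset G_8/W_i\simeq\Sn_3$ by \eqref{eq:field}. The element $\diag(\ii,1,\ii,1)$ of $N_0$ gives a transposition.

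Since $|N_0|=1536$, the group $N_0$ contains an element of order $3$. If its image in $\Gb_i$ were trivial, it would fix $V_i$ pointwise, because $W_i$ is a $2$-group. But the pointwise stabilizer of $V_i$ is a parabolic subgroup of rank $2$ containing a copy of $G(4,2,2)$, so it is equal to this $2$-group. Hence $\Gb_i=\Sn_3$, and we are in family (T). This completes the proof of Proposition~\ref{prop:list}.

\subsection{Consequences}

Lemmas~\ref{lem:fixed}, \ref{lem:reduction}(1) and~\ref{lem:scalar}(1) now give a sufficient condition over an arbitrary ring, in the style of \cite{GM}.

\begin{corollary}
Let $W$ be exceptional and $W_0$ parabolic, with $(W,W_0)\neq(G_{31},G(4,2,2))$. Each $\Gb_i$ either has a fixed point or consists of scalars. Over any commutative ring, $\Ht$ splits provided that $z_{B_i}$ is a $|\Gb_i|$-th power in $H_i$ for each factor without a fixed point.
\end{corollary}

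\begin{remark}\label{rem:correction}
We compare Table~\ref{tab} with \cite[Theorem 5.1 and Section 6.5]{GM}, in the version dated October 22, 2020. Several of the conditions imposed there are unnecessary. For instance, \eqref{ses} splits for $(G_{33},D_4)$, and for $W_0=G_4$ inside $G_{25}$, $G_{26}$ and $G_{32}$.

On the other hand, group-theoretic splittings are asserted there for $(G_{26},A_1\times C_3)$ and $(G_{32},G_4\times C_3)$, whereas $2$ is bad for both pairs. The argument uses that $z_{B_0}^{|Z(W_0)|}$ is the full twist of $B_0$, which fails when $W_0$ is reducible. For the first pair we have $\Nb=\mu_6$, and $\Bt$ is the abelian group generated by the braided reflections $\sigma,\tau$ and by an element $b$ with $b^6=\sigma^2\tau^3$. Over $K=\overline{\mathbb F}_2$, with all parameters equal to $1$, we get
$$\Ht=K[\sigma,\tau,b]/\big((\sigma-1)^2,\ (\tau-1)^3,\ b^6-\tau^3\big).$$
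The tangent spaces of this algebra have dimension $2$. The only commutative semidirect product is $H_0\otimes K[\mu_6]$, whose tangent spaces have dimension $3$. So in this example $\Ht$ is not even abstractly isomorphic to a semidirect product $\Nb\ltimes H_0$. In particular, some restriction on the characteristic is needed in Theorem~\ref{thm:A}.
\end{remark}

\end{document}
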